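\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial^\beta}
\newcommand{\dvh}{\mathrm{div}_h\,}
\newcommand{\nh}{\nabla_h}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\qa}{\mathsf a}
\newcommand{\qb}{\mathsf b}
\newcommand{\qd}{\mathsf d}
\newcommand{\qe}{\mathsf e}
\newcommand{\qf}{\mathsf f}
\newcommand{\qi}{\mathsf i}
\newcommand{\qk}{\mathsf k}
\newcommand{\qn}{\mathsf n}
\newcommand{\qr}{\mathsf r}
\newcommand{\qy}{\mathsf y}
\newcommand{\Ima}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
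\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[Compressible primitive equations with gravity]{The non-isentropic compressible primitive equations with gravity and vertical diffusion: well-posedness under stable stratification and ill-posedness without it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the non-isentropic compressible primitive equations, gravity makes the pressure as rough as the temperature in the horizontal variables, and the vertical velocity rougher by one derivative. If heat diffuses only vertically, viscosity does not recover this derivative. We show that the outcome is governed by the sign of the squared buoyancy frequency $N^2$. For regular data of any size with $N^2>0$, the three-dimensional initial-boundary value problem is locally well-posed. If $N^2<0$ at some point, a suitable arbitrarily weak wind places the datum in an open set where generic data have no strong solution on any time interval. We also obtain global solutions near every isothermal atmosphere and, at low Mach number, near every smooth horizontally non-divergent wind, however large.
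\end{abstract}

\maketitle

\section{Introduction}

The compressible primitive equations describe a thin layer of gas whose vertical acceleration is negligible, so that the vertical pressure gradient balances the weight of the gas. They have been a basis of weather prediction since Richardson \cite{Rich}, and their mathematical study began with Lions, Temam and Wang \cite{LTW}. Much of their dynamics is driven by buoyancy, which requires both gravity and a variable entropy.

This paper treats the problem in which both are present and heat diffuses only in the vertical direction:
\begin{equation}\label{CPE}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\rho Dv+\eta^{-2}\nh p=Lv,\\
\dz p=-g\rho,\\
\frac1{\gamma-1}\big(Dp+\gamma p(\dvh v+\dz w)\big)=\kappa\dz^2\theta+\eta^2Q .
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the horizontal and vertical velocities $v$ and $w$, and the temperature $\theta$. The pressure is $p=R\rho\theta$, and
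\begin{gather*}
D=\dt+v\cdot\nh+w\dz,\qquad L=\mu\Delta+(\mu+\lambda)\nh\dvh,\\
Q=\big(\mu(\nh v+\nh^\top v)+\lambda\,\dvh v\,\mathbb I_2\big):\nh v+\mu|\dz v|^2 .
\end{gather*}
The constants $g,R,\kappa,\mu,\mu+\lambda$ and $\gamma-1$ are positive. The Mach number $\eta\in(0,1]$ can be absorbed into $p,g,R,\kappa$, and it matters only in Theorem \ref{thm3}(ii). The domain is $\cO=\mathbb T^2\times(0,1)\ni(x,z)$, and
\begin{equation}\label{BC}
\dz v=0,\qquad \dz\theta=0,\qquad w=0\qquad\text{at }z=0,1 .
\end{equation}

For $g=0$, Klein, Li, Liu and Titi \cite{KLLT} proved that \eqref{CPE}--\eqref{BC} is locally well-posed for all regular data with positive density and pressure. In their argument the pressure is independent of $z$ and is kept one derivative smoother than the density. This is impossible when $g>0$. With gravity, Z\"ochling \cite{Z} proved global well-posedness for small perturbations of an equilibrium of the full heat-conducting system. We know of no earlier well-posedness result for \eqref{CPE} with $g>0$.

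More is known for barotropic flows. Strong solutions were constructed in \cite{LT,HIRZ} and global weak solutions in \cite{HM}. Large strong solutions are global in two dimensions without gravity \cite{HJMZ}, and the low Mach number limit was studied in \cite{LTM,Mu}. The incompressible viscous primitive equations are globally well-posed \cite{CT}, also with only vertical heat diffusion \cite{CT2,CLT}, whatever the stratification. Ill-posedness is known when the horizontal viscosity is absent \cite{Ren,HKN,BCE}. One might therefore expect the theorem of \cite{KLLT} to remain true with gravity. We show that it does not, and we identify the hypothesis that restores it.

We first eliminate $w$. Put $\alpha=(\gamma-1)/\gamma$, $\nu=\alpha\kappa/R$ and
\[
\tau=\log\theta,\quad \ell=\log p,\quad \pi=\ell|_{z=0},\quad s=\tau-\alpha\ell,\quad \sigma=\frac1\rho,\quad G=\frac g{R\theta}.
\]
The hydrostatic balance and the squared buoyancy frequency are
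\begin{equation}\label{hyd}
\ell=\pi-\int_0^zG\,dz',\qquad N^2=g\,\dz s=g(\dz\tau+\alpha G).
\end{equation}
Thus $N^2>0$ means that the temperature decreases with height more slowly than at the adiabatic rate $\alpha g/R$. The heating rate is
\begin{equation}\label{J}
J=\frac\alpha p(\kappa\dz^2\theta+\eta^2Q)=\nu\sigma\big(\dz^2\tau+(\dz\tau)^2\big)+\frac{\alpha\eta^2Q}p=\dz(\nu\sigma\dz\tau)+J^\flat,
\end{equation}
where $J^\flat=-\nu\sigma G\dz\tau+\alpha\eta^2Q/p$. Let $\omega=Dp$. Differentiating it in $z$ and using \eqref{CPE} gives Richardson's equations
\begin{equation}\label{Rich}
\dz\omega=p\,(G\,\dvh v+\dz v\cdot\nh\ell),\qquad \dz w+\frac\omega{\gamma p}=J-\dvh v .
\end{equation}
The problem $\dz\omega=f_1$, $\dz w+\omega/(\gamma p)=f_2$, $w|_{z=0,1}=0$ has exactly one solution, which we denote by $\cR_p(f_1,f_2)$. It is found by two quadratures, starting from
\[
\omega|_{z=0}=\Big(\int_0^1\frac{dz}p\Big)^{-1}\int_0^1\Big(\gamma f_2-\frac1p\int_0^zf_1\,dz'\Big)dz .
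\]
Hence
\begin{equation}\label{w}
(\omega,\,w-\nu\sigma\dz\tau)=\cR_p\big(p\,(G\,\dvh v+\dz v\cdot\nh\ell),\ J^\flat-\dvh v\big).
\end{equation}
All quantities are now functions of $U=(v,\tau,\pi)$, which solves
\begin{equation}\label{P}
\begin{aligned}
\dt v-\sigma Lv&=F_1:=-v\cdot\nh v-w\dz v-\eta^{-2}R\theta\nh\ell,\\
\dt\tau-\nu\sigma\dz^2\tau&=F_2:=-v\cdot\nh\tau-w\dz\tau+\nu\sigma(\dz\tau)^2+\alpha(\omega+\eta^2Q)/p,\\
\dt\pi&=F_3:=(\omega/p-v\cdot\nh\ell)|_{z=0}.
\end{aligned}
\end{equation}
Conversely, \eqref{hyd}, \eqref{w} and \eqref{P} imply \eqref{CPE}; see \eqref{S} below.

Throughout, $m\ge4$ is a fixed integer, $\db$ is a horizontal derivative, $\nabla=(\nh,\dz)$, and $\|\cdot\|$ is the norm of $L^2(\cO)$. Let $X^j$ be the space with norm
\[
|f|_j^2=\sum_{|\beta|\le m-2}\|\db f\|_{H^j(\cO)}^2 .
\]
We regard $\pi$ as a function on $\cO$ and set
\[
\cX=\{U=(v,\tau,\pi)\in X^2:\ \dz\pi=0,\ \ \dz v|_{z=0,1}=0,\ \ \dz\tau|_{z=0,1}=0\}.
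\]
Note that $H^m(\cO)\subset X^2\subset C^1(\overline\cO)$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{P} with
\[
U\in L^\infty(0,T;\cX),\quad v\in L^2(0,T;X^3),\quad \dz\tau\in L^2(0,T;X^2),\quad \dt U\in L^2(0,T;X^1).
\]

Our first result concerns stably stratified data of any size.

\begin{theorem}\label{thm1}
Let $U_0\in\cX$ satisfy $|U_0|_2\le M_0$ and $N^2\ge2g\delta>0$ in $\cO$. There is $T_0>0$, depending only on $M_0,\delta,m$ and the coefficients, such that \eqref{P} has a unique strong solution on $[0,T_0]$ with $U(0)=U_0$. It satisfies $N^2\ge g\delta$. Any two such solutions obey
\[
\sup_{0\le t\le T_0}\|U_1(t)-U_2(t)\|\le C\|U_1(0)-U_2(0)\|,
\]
where $C$ depends on the same quantities as $T_0$.
\end{theorem}

We say that $U_0\in\cX$ has an \emph{unstable column} if, for some $x_*\in\mathbb T^2$, some unit vector $e\in\mathbb R^2$ and some $c$ with $\Ima c>0$, the problem
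\begin{equation}\label{ODE}
\dz\phi=-\frac{b_1}W\,\psi,\qquad \dz\psi=-b_2W\phi,\qquad \psi(0)=\psi(1)=0
\end{equation}
has a nonzero solution. Here
\[
W=e\cdot v-c,\qquad b_1=p^{\alpha-1/\gamma}G\,\dz s,\qquad b_2=\gamma^{-1}p^{1/\gamma-\alpha}
\]
are evaluated for $U_0$ at $x=x_*$. Let $\cU$ be the set of data with an unstable column.

\begin{theorem}\label{thm2}
\textup{(i)} The set $\cU$ is open in $\cX$. The data in $\cU$ that have a strong solution on some interval $[0,T]$, $T>0$, form a meagre set. Both statements also hold in $\cX\cap H^m(\cO)$ with the $H^m$ norm.

\textup{(ii)} Let $(0,\tau_0,\pi_0)\in\cX$, and suppose that $N^2<0$ at some point. Then there is a smooth wind $v_1=v_1(z)$ such that $(rv_1,\tau_0,\pi_0)\in\cU$ for every real $r\ne0$.
\end{theorem}

Apart from the borderline case $\min N^2=0$, a thermodynamic state therefore gives a well-posed problem for all winds if and only if it is stably stratified. The third result is global in time. Every constant $U$ is a steady solution, namely an isothermal atmosphere with a uniform wind, and it has $N^2=\alpha gG>0$.

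\begin{theorem}\label{thm3}
Let $U_*=(0,\tau_*,\pi_*)$ be constant and $U_0\in\cX$. Assume one of the following.
\begin{enumerate}
\item[(i)] The Mach number $\eta$ is fixed and $|U_0-U_*|_2$ is small enough.
\item[(ii)] For some $B>0$ and some $V_0\in C^\infty(\overline\cO)$ with $\dvh V_0=0$ and $\dz V_0|_{z=0,1}=0$,
\[
|v_0-V_0|_2\le B\eta,\qquad |(\tau_0-\tau_*,\pi_0-\pi_*)|_2\le B\eta^2,
\]
and $\eta$ is small enough in terms of $B,V_0,U_*,m$ and the other coefficients.
\end{enumerate}
Then the strong solution exists for all time and remains stably stratified. It converges in $\cX$, at an exponential rate, to a constant state with the same mass, momentum and energy as $U_0$.
\end{theorem}

We do not decide what happens when $\min N^2\le0$ and no column is unstable, nor whether solutions with arbitrary data are global.

The difficulty in the proofs is the term $\dz v\cdot\nh\ell$ in \eqref{w}. Through it, the equations for $(\tau,\pi)$ contain an operator of first order in $x$ that is nonlocal in $z$ and that no dissipation controls. When $N^2>0$, this operator is symmetrized by the available potential energy, which carries the weight $1/N^2$. This energy is classical \cite{Lor,Eck}. Energies of the same kind were used for incompressible stratified flows in \cite{DLS,BD}, and the cancellation resembles that of Masmoudi and Wong \cite{MW}. Strict stratification also appears in the study \cite{LWD} of a two-dimensional viscous model without heat diffusion. When $N^2<0$ somewhere, the operator can have non-real eigenvalues, and these are the numbers $c$ in \eqref{ODE}. The existence of a solution then forces extra regularity on its datum, a principle that we take from \cite{Met,LMX}. For Theorem \ref{thm3} we add a compensating functional in the manner of \cite{MN}, and we compare $v$ with a layerwise two-dimensional flow of the type considered in \cite{MG}.

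Section \ref{sec2} contains the energy estimates, for a parabolic regularization modelled on that of \cite{KLLT}. Unstable columns are studied in Section \ref{sec3}, and the theorems are proved in Section \ref{sec4}. The two appendices supply the calculus inequalities and the auxiliary existence results.

\section{The $\epsilon$-regularized system}\label{sec2}

\subsection{Some calculus inequalities}
Let $\|\cdot\|_{k,j}$ be the norm of $H^k(\mathbb T^2;H^j(0,1))$, with $\|f\|_{k,0}^2=\sum_{|\beta|\le k}\|\db f\|^2$ for integer $k$, and let $(\cdot,\cdot)_{k,0}$ be the corresponding scalar product. Put
\[
\|f\|_\star=\|f\|_{m-1,0}+\|f\|_\infty+\|\nh f\|_\infty,\qquad \{f,h\}_\beta=\db(fh)-f\db h-h\db f .
\]
Appendix A proves the embeddings
\begin{gather}
\|f\|_{L^\infty_xL^2_z}\le C|f|_0,\qquad \|f\|_\infty^2\le C|f|_0|f|_1,\qquad \|f\|_\star\le C|f|_1\le C\|f\|_{m-1,1},\label{c1}\\
\|f\|_\star+\|\nabla f\|_\star\le C\|f\|_{m,0}^{1/4}|f|_2^{3/4},\label{c2}
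\end{gather}
and, for $k\ge2$, $j=0,1$ and $|\beta|\le m$, the product estimates
\begin{gather}
\|fh\|_{k,j}\le C\|f\|_{k,1}\|h\|_{k,j},\quad |fh|_j\le C|f|_1|h|_j,\quad |fh|_2\le C(|f|_1|h|_2+|f|_2|h|_1),\label{c3}\\
\|fh\|_{k,0}\le C(\|f\|_\infty\|h\|_{k,0}+\|h\|_\infty\|f\|_{k,0}),\label{c4}\\
\|[\db,f]h\|\le C\|\nh f\|_\star\|h\|_\star,\qquad \|\{f,h\}_\beta\|\le C\|f\|_\star\|h\|_\star .\label{c5}
\end{gather}
In particular $X^1$ and $X^2$ are Banach algebras. We also use Moser's estimate $\|\nh\Phi(f)\|_{m-1,0}\le C\|\nh f\|_{m-1,0}$, valid when $f$ takes values in a fixed compact set on which $\Phi$ is smooth.

\begin{proposition}\label{gard}
For each $B\ge1$ there is $\Lambda\ge0$ such that the scalar product
\[
\langle f,h\rangle=\sum_{|\beta|\le m-2}(\db f,\db h)_{H^1}+\Lambda(f,h)_{H^1}
\]
on $X^1$ has the following property. If $a\in X^2$, $a\ge1/B$ and $|a|_1\le B$, then $\langle af,f\rangle\ge c|f|_1^2-C|f|_0^2$, where $c=c(B)>0$ and $C=C(B,|a|_2)$.
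\end{proposition}

This is also proved in Appendix A. Expansion in cosine series in $z$ shows that, under the Neumann condition, $-L$, $-\dz^2$ and $-\Delta_h$ are commuting nonnegative symmetric operators for $\langle\cdot,\cdot\rangle$. It also gives $|v|_3\le C(|Lv|_1+|v|_0)$.

\subsection{The regularized system and the reference flow}
For $\epsilon\in[0,1]$, keep \eqref{hyd}, \eqref{J} and \eqref{w}, and consider
\begin{equation}\label{Pe}
\begin{gathered}
\dt v-\sigma Lv=F_1,\qquad \dt\pi-\epsilon\Delta_h\pi=F_3,\\
\dt\tau-\nu\sigma\dz^2\tau-\epsilon\Delta_h\tau=F_2-\epsilon|\nh\tau|^2 .
\end{gathered}
\end{equation}
Write $D_\epsilon=D-\epsilon\Delta_h$. The last equation says that $D_\epsilon G=-G(J+\alpha\omega/p)$. By \eqref{hyd} and \eqref{Rich},
\[
\dz\Big(D_\epsilon\ell-\frac\omega p\Big)=G\Big(J+\frac{\alpha\omega}p-\dz w-\dvh v-\frac\omega p\Big)=0 .
\]
The equation for $\pi$ says that $D_\epsilon\ell-\omega/p$ vanishes at $z=0$. Therefore
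\begin{equation}\label{S}
D_\epsilon\ell=\frac\omega p,\qquad D_\epsilon s=J-\epsilon|\nh\tau|^2,\qquad \frac1\gamma D_\epsilon\ell+\dvh v+\dz w=J .
\end{equation}
Since $\log(R\rho)=\ell/\gamma-s$, for $\epsilon=0$ we recover \eqref{CPE}.

The next two propositions are proved in Appendix B.

\begin{proposition}\label{loc}
Let $\epsilon>0$ and $U_0\in\cX$. For some $T>0$ depending only on $\epsilon$, $m$, the coefficients and a bound for $|U_0|_2$, system \eqref{Pe} has a unique solution with $U(0)=U_0$ in
\[
\mathcal Y_T=C([0,T];\cX)\cap L^2(0,T;X^3)\cap H^1(0,T;X^1).
\]
\end{proposition}

Fix a constant state $U_*=(0,\tau_*,\pi_*)$. A subscript $*$ marks the quantities derived from it. Thus $G_*$ is constant, $\dz\rho_*=-G_*\rho_*$ and $\dz s_*=\alpha G_*$.

\begin{proposition}\label{ref}
Let $V_0$ be as in Theorem \ref{thm3}(ii), with $\int\rho_*V_0=0$. The problem
\begin{equation}\label{V}
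\dt V+V\cdot\nh V+\nh\Pi=\mu\sigma_*\Delta V,\quad \dvh V=0,\quad \dz V|_{z=0,1}=0,\quad V(0)=V_0
\end{equation}
has a global solution with $\int\rho_*V=0$. There are $c_0,C_V>0$ such that, with $k=2m+2$,
\[
\|(V,\Pi)\|_{k,2}\le\qa:=C_Ve^{-c_0t},
\]
and $\qb:=\qa+\|V\|_{k,3}+\|\dt\Pi\|_{k,1}$ satisfies $e^{c_0t}\qb\in L^2(0,\infty)$. The bounds are uniform when $U_*$ and $V_0$ range over bounded sets.
\end{proposition}

The reference flow $V$ is needed only for Theorem \ref{thm3}(ii). For Theorems \ref{thm1} and \ref{thm3}(i), one may take $\eta=1$, $V=0$, $\Pi=0$ and $\qa=\qb=0$ in what follows.

\subsection{$\epsilon$-independent conditional energy estimates}
Let $U$ be a solution of \eqref{Pe} in $\mathcal Y_T$ if $\epsilon>0$, or a strong solution if $\epsilon=0$. Put $\hat v=v-V$, and $\hat f=f-f_*$ for a thermodynamic quantity $f$. Define
\begin{align*}
\qe&=\eta^{-1}\|\hat v\|_{m,0}+\eta^{-2}\|(\hat\tau,\hat\pi)\|_{m,0},&
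\qf&=\eta^{-1}\|\nabla\hat v\|_{m,0}+\eta^{-2}\|\dz\tau\|_{m,0},\\
\qn&=\qe+|\hat v|_2+\eta^{-1}|\dz\tau|_1+\qa,&
\qy&=|\hat v|_3+\eta^{-1}|\dz^2\tau|_1,\\
\qk&=\eta^{1/4}\qn+\qa,&
\qd&=\qn+\qf+\qy+\qb .
\end{align*}
Here $\qn$ measures the solution and $\qd$ its dissipation. The error terms will be bounded by
\[
\qr=\eta^{1/4}\qn^2(\qd+\qd^{4/3})+\qb(1+\qn)\qd .
\]
In this subsection we assume
\begin{equation}\label{A}
\eta^{1/4}\qn\le M,\qquad \dz s\ge\delta>0 .
\end{equation}
The constants $c,C>0$ may depend on $M,\delta,U_*,C_V,\Lambda$, but not on $\epsilon,\eta,t$. We shall often use
\[
\qk\le C,\qquad \qk\le2\qn\le2\qd,\qquad \qk\qn\qd+\qb\qd\le\qr .
\]

\begin{proposition}\label{size}
Assume \eqref{A}. For $f\in\{\tau,\ell,s,\theta,p,\rho,\sigma,G\}$,
\begin{equation}\label{s1}
\|\hat f\|_{m,0}\le C\eta^2\qe,\quad \|\hat f\|_{m,1}\le C\eta^2\qd,\quad |\hat f|_2\le C\eta\qn,\quad \|\hat f\|_\star+\|\nabla\hat f\|_\star\le C\eta\qk .
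\end{equation}
Moreover,
\begin{equation}\label{s2}
\|v\|_\star+\|\nabla v\|_\star\le C\qk,\qquad |\omega|_1+|w|_1+|F_2|_1+|F_3|_1\le C\eta\qn .
\end{equation}
\end{proposition}

\begin{proof}
We have $|(\hat\tau,\hat\pi)|_2\le C\eta\qn\le C$ and $\hat\ell=\hat\pi-\int_0^z\hat G$. Each $f$ is a linear combination of $\tau$ and $\ell$, or a multiple of the exponential of one. Moser's estimate, \eqref{c3} and \eqref{c4} give the first three bounds in \eqref{s1}. The fourth, and the bound for $v$, follow from \eqref{c2}.

By \eqref{c3}, $\|\cR_p(f_1,f_2)\|_{m-1,1}\le C\|(f_1,f_2)\|_{m-1,0}$. Since $\dvh v=\dvh\hat v$, the arguments of $\cR_p$ in \eqref{w} are bounded in $\|\cdot\|_{m-1,0}$ by $C(\eta\qe+\eta\qk)\le C\eta\qn$. This bounds $\omega$, $w$ and $F_3$. The bound for $F_2$ follows from \eqref{c3}, because $|v|_1\le C$ and $\eta^2|Q|_1\le C\eta^2\qn^2\le C\eta\qn$.
\end{proof}

The following estimate is the core of the existence theory. Its point is that $w'$ appears on the right only against the defect $f_3$ in the hydrostatic balance.

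\begin{proposition}\label{key}
Assume \eqref{A}. Let $(v',\tau',\ell',w')$ and $s'=\tau'-\alpha\ell'$ satisfy
\begin{equation}\label{lin}
\begin{aligned}
\rho Dv'+\eta^{-2}\nh(p\ell')&=Lv'+f_0,\\
D_\epsilon s'+w'\dz s&=J'+f_1,\\
\gamma^{-1}(D_\epsilon\ell'-Gw')+\dvh v'+\dz w'&=J'+f_2,\\
\dz\ell'&=G\tau'+f_3,
\end{aligned}
\end{equation}
where $J'=\alpha\kappa p^{-1}\dz(\theta\dz\tau')$, and let $\dz v'$, $\dz\tau'$, $w'$ vanish at $z=0,1$. Suppose that $v',\tau',\ell'\in L^2_tH^1$, $w'\in L^2_tL^2$, and that all terms of \eqref{lin} lie in $L^2_tH^{-1}_xL^2_z$. Put
\[
A=\frac G{\dz s},\qquad E=\frac12\int\big(\eta^2\rho|v'|^2+pAs'^2+\gamma^{-1}p\ell'^2\big).
\]
Then
\begin{multline}\label{keyineq}
\ddt E+c\big(\eta^2\|\nabla v'\|^2+\|\dz\tau'\|^2+\epsilon\|\nh\tau'\|^2\big)\le C\eta(\qd+\qd^{4/3})E\\
+C\|(f_1,f_2)\|E^{1/2}+C\|f_3\|^2+\int(\eta^2f_0\cdot v'+pw'f_3).
\end{multline}
\end{proposition}

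\begin{proof}
The weight $A$ is bounded above and below, so $E\simeq\|(\eta v',\tau',\ell')\|^2$. Multiply the first three equations by $\eta^2v'$, $pAs'$ and $p\ell'$, add, and integrate. The integrations by parts are justified by mollifying in $x$. The terms with $\nh(p\ell')$ and $\dvh v'$ cancel. Since $\dz p=-Gp$ and $1-1/\gamma=\alpha$, the terms with $w'$ on the left add up to
\[
\int pw'\big(Gs'+\alpha G\ell'-\dz\ell'\big)=-\int pw'f_3 .
\]
The heat diffusion contributes
\[
\int pJ'(As'+\ell')=-\alpha\kappa\int\theta\,\dz\tau'\big(A\,\dz\tau'+(1-\alpha A)\dz\ell'+s'\dz A\big).
\]
We have $1-\alpha A=\dz\tau/\dz s$, and $\|\dz^2\tau\|_\infty^2\le C\eta^2\qn\qd$ by \eqref{c1}. Together with \eqref{s1}, this gives
\[
\big\|\big(1-\alpha A,\ \dz A,\ \nh(pA),\ \nh p\big)\big\|_\infty^2\le C\eta\qd .
\]
Also $\|\dz\ell'\|\le CE^{1/2}+\|f_3\|$. By Young's inequality, the viscous, diffusive and $\epsilon$-terms thus give the dissipation in \eqref{keyineq}, up to $C\eta\qd E+C\|f_3\|^2$.

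The material derivatives give $dE/dt$ and three integrals of $(\dt a+\mathrm{div}(au))f^2$. Here $u=(v,w)$, and $(a,f)$ is $(\rho,\eta v')$, $(pA,s')$ or $(p,\ell')$. By \eqref{Pe}, \eqref{hyd} and \eqref{s2},
\[
|(\dt\tau,\ \dt\dz\tau,\ \dt\ell,\ \dvh v,\ w,\ \dz w)|_0\le C\eta\qd .
\]
So $\dt a+\mathrm{div}(au)$ is bounded by $C\eta\qd$ in $L^\infty_xL^2_z$, and each integral is at most
\[
C\eta\qd\,\|f\|\,\|f\|_{L^2_xL^\infty_z}\le C\eta\qd\,\|f\|^{3/2}(\|f\|+\|\dz f\|)^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

For $|\beta|\le m$, let $E_\beta$ be the energy $E$ of $(v',\tau',\ell')=\db(\hat v,\hat\tau,\hat\ell)$. Put
\[
\Pi^\sharp=\sum_{|\beta|\le m}(-1)^{|\beta|}\partial^{2\beta}\Pi,\qquad \Sigma=\frac{\dz\Pi^\sharp}{\alpha G_*}-\Pi^\sharp .
\]
Choose the scalar product of Proposition \ref{gard} so that it applies to $a=\sigma(t)$, and define
\begin{gather*}
\cE_0=\eta^{-4}\sum_{|\beta|\le m}E_\beta,\qquad
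\cE_1=\frac\mu2\langle\nabla\hat v,\nabla\hat v\rangle+\frac{\mu+\lambda}2\langle\dvh\hat v,\dvh\hat v\rangle+\frac{\langle\dz\tau,\dz\tau\rangle}{2\eta^2},\\
\cE_2=\eta^{-2}(\hat v,\nh\ell)_{m-1,0},\qquad
\cE_3=\eta^{-2}\int\rho_*\big(\Sigma\hat s+\gamma^{-1}\Pi^\sharp\hat\ell\big).
\end{gather*}
These satisfy
\begin{equation}\label{equiv}
\cE_0\simeq\qe^2,\qquad \cE_0+\cE_1+\qa^2\simeq\qn^2,\qquad |\cE_2|\le C\qe^2,\qquad |\cE_3|\le C\qa\qe .
\end{equation}

\begin{proposition}\label{top}
If $\epsilon>0$ and \eqref{A} holds, then $\ddt(\cE_0-\cE_3)+c\,\qf^2\le C\qr$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{key} to $(v',\tau',\ell',w')=\db(\hat v,\hat\tau,\hat\ell,w)$. The first term on the right of \eqref{keyineq} is at most $C\eta^4\qr$. We estimate the others in turn.

\emph{The hydrostatic defect.} If $\beta=0$, then $|f_3|\le C\hat\tau^2$. If $\db=\partial^{\beta'}\partial_j$, then $f_3=[\partial^{\beta'},G]\partial_j\tau$, which is one derivative smoother than $\tau'$. In both cases \eqref{c5} and \eqref{s1} give
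\[
\|f_3\|_{1,0}\le C\min\{\eta^3\qk\qd,\ \eta^2\qk^2\}.
\]
When $\beta\ne0$ we move one horizontal derivative from $w'$ to $pf_3$. Thus
\[
\|f_3\|^2+\Big|\int pw'f_3\Big|\le\|f_3\|^2+C\|w\|_{m-1,0}\|f_3\|_{1,0}\le C\eta^4\qk\qn\qd .
\]

\emph{The thermodynamic sources.} By \eqref{S} and \eqref{J},
\begin{align*}
f_1&=\db J-J'-[\db,v]\cdot\nh s-\{w,\dz\hat s\}_\beta-\epsilon\db|\nh\tau|^2,\\
f_2&=\db J-J'-\gamma^{-1}\big([\db,v]\cdot\nh\ell+\{w,\dz\hat\ell\}_\beta\big),\\
\db J-J'&=\nu[\db,\sigma]\dz^2\tau+\nu\db\big(\sigma(\dz\tau)^2\big)-\nu\sigma\,\dz\tau\,\dz\tau'+\alpha\eta^2\db(Q/p).
\end{align*}
We use \eqref{c4}, \eqref{c5} and Proposition \ref{size}. The commutators with $v$ are bounded in $L^2$ by $C\qk\cdot\eta^2\qd$, the brackets with $w$ by $C\eta\qn\cdot\eta\qk$, and the commutator with $\sigma$ by $C\eta\qk\cdot\eta\qd$. The last three terms of $\db J-J'$ are bounded by $C\eta^2\qk\qd$. Hence
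\[
\|(f_1,f_2)\|\le C\eta^2\qk\qd+C\epsilon\eta\qk\|\nh\tau\|_{m,0}.
\]
Multiply by $E_\beta^{1/2}\le C\eta^2\qn$ and sum over $\beta$. The result is bounded by $C\eta^4\qr$ plus an arbitrarily small multiple of $\epsilon\|\nh\tau\|_{m,0}^2$, which is absorbed.

\emph{The momentum source.} Subtracting \eqref{V} from the equation for $v$ gives
\begin{equation}\label{hv}
\dt\hat v-\sigma L\hat v=\hat F:=-v\cdot\nh\hat v-\hat v\cdot\nh V-w\dz v-\eta^{-2}R\theta\nh\ell+\nh\Pi+\hat\sigma LV .
\end{equation}
So $f_0=\rho_*\nh\db\Pi-\rho\,\db(w\dz v)+f_0^\flat$, where
\begin{multline*}
f_0^\flat=\rho\Big(w\dz v'-[\db,v]\cdot\nh\hat v-\eta^{-2}R[\db,\theta]\nh\ell+[\db,\sigma]L\hat v\\
+\db(\hat\sigma LV-\hat v\cdot\nh V)\Big)+\eta^{-2}\ell'\nh p+\hat\rho\,\nh\db\Pi .
\end{multline*}
Note that $\|\hat v\|_{m,1}\le C\eta\qd$. By \eqref{c3}, \eqref{c5} and Proposition \ref{size}, every term of $f_0^\flat$ is bounded in $L^2$ by $C\eta\qk\qd$. Since $\|v'\|\le\eta\qe$, we get $\eta^2|\int f_0^\flat\cdot v'|\le C\eta^4\qr$. Moving one horizontal derivative again,
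\[
\eta^2\Big|\int\rho\,\db(w\dz v)\cdot v'\Big|\le C\eta^2\|w\dz v\|_{m-1,0}\|v'\|_{1,0}\le C\eta^4\qk\qn\qd .
\]
Summing over $\beta$ and dividing by $\eta^4$, we arrive at
\begin{equation}\label{pre}
\ddt\cE_0+c\,\qf^2\le C\qr-\eta^{-2}\int\rho_*\Pi^\sharp\,\dvh v .
\end{equation}

\emph{The reference pressure.} Write the last two equations of \eqref{S} as
\begin{align*}
\dt\hat s+\alpha G_*w&=\dz(\nu\sigma\dz\tau)+r_1,\\
\gamma^{-1}(\dt\hat\ell-G_*w)+\dvh v+\dz w&=\dz(\nu\sigma\dz\tau)+r_2 .
\end{align*}
The remainders consist of $J^\flat$, $u\cdot\nabla\hat s$, $u\cdot\nabla\hat\ell$ and the $\epsilon$-terms, so $\|(r_1,r_2)\|\le C\eta^2\qd$. Test these equations with $\rho_*\Sigma$ and $\rho_*\Pi^\sharp$. The terms linear in $w$ cancel by the choice of $\Sigma$. Since $\|(\Sigma,\Pi^\sharp)\|_{H^1}+\|\dt(\Sigma,\Pi^\sharp)\|\le C\qb$, we obtain
\[
\Big|\ddt\cE_3+\eta^{-2}\int\rho_*\Pi^\sharp\,\dvh v\Big|\le C\qb\qd .
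\]
With \eqref{pre}, this proves the proposition.
\end{proof}

\begin{proposition}\label{rest}
If $\epsilon>0$ and \eqref{A} holds, then $\qd\le C(\qe+\qf+\qy+\qb)$ and
\begin{gather}
\ddt\cE_1+c\,\qy^2\le C(\qe^2+\qb^2),\label{E1}\\
\ddt\cE_2+R\theta_*\eta^{-4}\|\nh\ell\|_{m-1,0}^2\le C(\qf\qd+\qr).\label{E2}
\end{gather}
\end{proposition}

\begin{proof}
By interpolation, $\qn\le\iota\qy+C_\iota\qe+\qa$ for every $\iota>0$. This gives the bound for $\qd$.

By \eqref{hyd}, $|\nh\ell|_1\le C\eta^2\qe$. Hence $|\hat F|_1\le C(\qn+\qb)$ by \eqref{c3} and \eqref{s2}. In the scalar product $\langle\cdot,\cdot\rangle$, test \eqref{hv} with $-L\hat v$ and the equation for $\tau$ with $-\eta^{-2}\dz^2\tau$. The term $\epsilon\Delta_h\tau$ has a favourable sign. Proposition \ref{gard} and \eqref{s2} give $\ddt\cE_1+c\qy^2\le C(\qn^2+\qb^2)$, and \eqref{E1} follows by taking $\iota$ small.

For \eqref{E2}, we start from
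\[
\eta^2\ddt\cE_2=(\dt\hat v,\nh\ell)_{m-1,0}-(\dvh\hat v,\dt\ell)_{m-1,0}.
\]
By \eqref{hv}, \eqref{S} and Proposition \ref{size},
\begin{gather*}
\|\dt\hat v+\eta^{-2}R\theta_*\nh\ell-\sigma_*L\hat v\|_{m-1,0}\le C(\qk\qd+\qb),\\
\|\dt\ell-\epsilon\Delta_h\ell\|_{m-1,0}\le C\eta\qn .
\end{gather*}
These errors contribute at most $C\eta^2(\qr+\qf\qn)$. Integrate by parts once in the terms containing $\dz^2\hat v$ and $\Delta_h\ell$. Then $\sigma_*L\hat v$ and $\epsilon\Delta_h\ell$ contribute at most $C\|\nabla\hat v\|_{m,0}\|\nh\ell\|_{m-1,1}\le C\eta^3\qf\qe$.
\end{proof}

\subsection{$\epsilon$-independent a priori estimates}

\begin{proposition}\label{apl}
Under the hypotheses of Theorem \ref{thm1} there are $T_0,C>0$, depending only on $M_0,\delta,m$ and the coefficients, with the following property. For every $\epsilon\in(0,1]$, the solution of \eqref{Pe} exists on $[0,T_0]$, and
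\[
\dz s\ge\delta,\qquad |U|_2+|\dt U|_0\le C,\qquad \int_0^{T_0}\big(|v|_3^2+|\dz\tau|_2^2\big)dt\le C .
\]
\end{proposition}

\begin{proof}
Take $\eta=1$, $V=0$ and $U_*=0$, so that $\qn\simeq|U|_2$ and $\qn(0)\le n_0:=CM_0$. Consider a time interval on which
\begin{equation}\label{boot}
|U-U_0|_1\le1,\qquad \|\dz(s-s_0)\|_\infty\le\delta,\qquad \qn\le M .
\end{equation}
The first two conditions bound $|\sigma|_1$, $1/\sigma$, $A$ and $1/A$ independently of $M$. We may therefore fix $\Lambda$ and $C_0\ge1$, independent of $M$, such that $C_0^{-1}\qn^2\le\cE_0+\cE_1\le C_0\qn^2$. Now set $M=2C_0(n_0+1)$. Propositions \ref{top} and \ref{rest} give
\[
\ddt(\cE_0+\cE_1)+c\,\qd^2\le C(1+\qd^{4/3}).
\]
Hence $\qn^2\le C_0^2n_0^2+Ct$ and $\int_0^t\qd^2\le C(1+t)$. By \eqref{Pe}, $|\dt U|_0\le C$. Interpolation and \eqref{c1} then give $|U-U_0|_1\le Ct^{1/2}$ and $\|\dz(s-s_0)\|_\infty\le Ct^{1/4}$. So all inequalities in \eqref{boot} are strict up to a time $T_0$ independent of $\epsilon$. Continuity and Proposition \ref{loc} finish the proof.
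\end{proof}

The mass, momentum and energy are
\[
\cI(U)=\int_\cO\Big(\rho,\ \ \rho v,\ \ \frac{\eta^2}2\rho|v|^2+\frac p{\gamma-1}+g\rho z\Big).
\]
They are conserved by \eqref{CPE}--\eqref{BC}; for the energy one uses $\int g\rho w=\int p\,\dz w$. Let $\cI^\flat(\tau,\pi)\in\mathbb R^2$ denote the mass and energy at $v=0$. The differential of $\cI^\flat$ at $(\tau_*,\pi_*)$ is invertible on constants. Indeed, for constant states the mass is proportional to $e^\pi$. The energy per unit mass is $R\theta/(\gamma-1)+g\int ze^{-Gz}dz/\int e^{-Gz}dz$, which does not depend on $\pi$ and has positive derivative in $\theta$.

\begin{proposition}\label{apg}
There are $c_1,c_2,C_1>0$, independent of $\eta$ and uniform for $U_*,V_0$ in bounded sets, with the following property. Let $U_0\in\cX$ satisfy $\cI(U_0)=\cI(U_*)$, and suppose that
\[
n_1:=C_1\big(\qn(0)+\|e^{c_0t}\qb\|_{L^2(0,\infty)}\big)\quad\text{satisfies}\quad 0<\eta^{1/4}(n_1+n_1^{4/3})\le c_1 .
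\]
Then for every $T>0$ and all small $\epsilon>0$, the solution of \eqref{Pe} exists on $[0,T]$, and
\[
\dz s\ge\tfrac12\alpha G_*,\qquad \qn(t)\le n_1e^{-c_2t},\qquad \int_0^T\qd^2\,dt\le Cn_1^2 .
\]
\end{proposition}

\begin{proof}
We work on a time interval where $\qn\le2n_1$. If $c_1$ is small, then \eqref{A} holds there with $M=1$ and $\delta=\alpha G_*/2$, because $\|\dz\hat s\|_\infty\le C\eta\qn$. The $\epsilon$-terms in \eqref{Pe} are $O(\epsilon)$ in $L^2$. Therefore
\[
\qi:=\eta^{-2}|\cI(U)-\cI(U_*)|\le C(\eta)\,\epsilon t .
\]
We claim that
\begin{equation}\label{coer}
\qe\le C\big(\qf+\eta^{-2}\|\nh\ell\|_{m-1,0}+\qk\qn+\qi\big).
\end{equation}
Since $\dz\ell=-G$ and $\dz^2\ell=G\dz\tau$, Moser's estimate and interpolation in $z$ give
\[
\|\nh(\tau,\pi)\|_{m-1,0}\le C\big(\|\nh\ell\|_{m-1,0}+\|G\dz\tau\|_{m,0}\big)\le C\|\nh\ell\|_{m-1,0}+C\eta^2(\qf+\qk\qn).
\]
Next, $|\int\rho_*\hat v|=|\int\rho v-\int\hat\rho v|\le C\eta^2(\qi+\qk\qn)$. By Taylor's formula, the differential of $\cI^\flat$ applied to $(\hat\tau,\hat\pi)$ is bounded by
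\[
\eta^2\qi+C\|(\hat\tau,\hat\pi)\|^2+C\eta^2\|v\|^2\le C\eta^2(\qi+\qk\qn).
\]
These linear functionals are jointly injective on constants, so Poincar\'e's inequality yields \eqref{coer}.

By \eqref{E2} and \eqref{coer}, $\ddt\cE_2+c\qe^2\le C(\qf\qd+\qr+\qi^2)$. Choose $K_1,K_2,K_3$ large, in this order, and put
\[
\cE=\cE_1+K_1\cE_2+K_2(\cE_0-\cE_3)+K_3\qa^2 .
\]
Then $\cE\simeq\qn^2$ by \eqref{equiv}. Propositions \ref{top} and \ref{rest} give $\ddt\cE+c\qd^2\le C(\qr+\qi^2)$. Now
\[
\qr\le\eta^{1/4}(\qn+\qn^{4/3})\qd^2+\qb(1+\qn)\qd .
\]
So for small $c_1$ and some $c_2\in(0,c_0]$,
\[
\ddt\cE+2c_2\cE+c\,\qd^2\le C\qb^2(1+\cE)+C\qi^2 .
\]
Gronwall's inequality gives the asserted bounds if $C_1$ is large and $\epsilon$ is small in terms of $T,\eta,n_1$. They improve the assumption $\qn\le2n_1$, so the solution reaches time $T$.
\end{proof}

\section{Unstable columns}\label{sec3}

\subsection{The column operator}
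Let $\cH=L^2(0,1)\times\mathbb C$ and $\cH^1=H^1(0,1)\times\mathbb C$. A \emph{column} is a real triple $(v,\tau,\pi)$ with $v,\tau\in H^1(0,1)$ and $\pi\in\mathbb R$, such as the value of $U\in\cX$ at a fixed $x$. Given a column, $e\in\mathbb R^2$ and $\Theta'=(\tau',\pi')\in\cH$, put
\begin{gather*}
\ell'=\mathcal L\Theta':=\pi'+\int_0^zG\tau'\,dz',\qquad (\omega',w')=\cR_p\big(p\,(e\cdot\dz v)\ell',0\big),\\
\cA_e\Theta'=\Big((e\cdot v)\tau'+w'\dz\tau-\frac{\alpha\omega'}p,\ \ \Big((e\cdot v)\ell'-\frac{\omega'}p\Big)\Big|_{z=0}\Big).
\end{gather*}
Then $\cA_e=e_1\cA_1+e_2\cA_2$ is a bounded operator on $\cH$. It is linear in $v$ and depends smoothly on the column. For $\Theta=(\tau,\pi)$ we have $\partial_j\ell=\mathcal L\partial_j\Theta$, so the last two equations of \eqref{P} read
\begin{equation}\label{first}
\dt\Theta+\sum_{j=1}^2\cA_j\partial_j\Theta=\big(\dz(\nu\sigma\dz\tau),0\big)+F^\flat,
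\end{equation}
where
\begin{gather*}
F^\flat=\big(J^\flat-w^\flat\dz\tau+\alpha\omega^\flat/p,\ (\omega^\flat/p)|_{z=0}\big),\\
(\omega^\flat,w^\flat-\nu\sigma\dz\tau)=\cR_p(pG\,\dvh v,\ J^\flat-\dvh v).
\end{gather*}

\begin{proposition}\label{spec}
The spectrum of $\cA_e$ in $\{\Ima c>0\}$ consists of isolated eigenvalues. They are exactly the numbers $c$ for which \eqref{ODE} has a nonzero solution. For such $c$, the kernel of $\cA_e^*-\bar c$ is spanned by one unit vector $\zeta$. Its norm in $\cH^1$ is bounded in terms of $1/\Ima c$ and the norm of the column.
\end{proposition}

\begin{proof}
Write $\cA_e=\mathcal M+\mathcal K\mathcal L$, where $\mathcal M$ is multiplication by $(e\cdot v,e\cdot v(0))$ and $\mathcal K:L^2\to\cH$ is bounded. The operator $\mathcal M$ is self-adjoint, and $\mathcal L^*f=(G\int_z^1f,\int_0^1f)$ maps $L^2$ into $\cH^1$. So $\mathcal L$ is compact, and the analytic Fredholm theorem gives the first claim. The formula $\zeta=-(\mathcal M-\bar c)^{-1}\mathcal L^*\mathcal K^*\zeta$ gives the last.

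Suppose that $\dz\ell'=G\tau'$ and $\omega'=-\gamma p\,\dz w'$, and put
\[
s'=\tau'-\alpha\ell',\qquad \Gamma=W\ell'-Gw'-\frac{\omega'}p,\qquad Y=W\tau'+w'\dz\tau-\frac{\alpha\omega'}p .
\]
A direct calculation, using $\dz G=-G\dz\tau$, gives
\begin{equation}\label{Gam}
\dz\Gamma=GY+\ell'\dz W-\frac{\dz\omega'}p,\qquad Ws'+w'\dz s=Y-\alpha\Gamma .
\end{equation}
The equation $\cA_e\Theta'=c\Theta'$ means that $Y=0$, $\Gamma(0)=0$, $\dz\omega'=p\ell'\dz W$ and $w'|_{z=0,1}=0$. By \eqref{Gam}, it is equivalent to
\[
\Gamma=0,\qquad Ws'+w'\dz s=0,\qquad w'|_{z=0,1}=0 .
\]
This is \eqref{ODE} for $\phi=p^\alpha\ell'$ and $\psi=p^{1/\gamma}w'$. The solutions of \eqref{ODE} form a space of dimension at most one. Since $\cA_e-c$ has index zero, its kernel and that of its adjoint have the same dimension.
\end{proof}

Integrating $\dz(\bar\phi\psi)$ in \eqref{ODE} gives $\int_0^1\big(b_1|\psi/W|^2+b_2|\phi|^2\big)dz=0$. A column with $N^2\ge0$ is thus never unstable. The next result is a converse.

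\begin{proposition}\label{wind}
Let $\tau\in C^1([0,1])$ and $\pi\in\mathbb R$, with $\dz\tau(0)=0$ and $N^2<0$ somewhere. Then there is a smooth real function $v_1(z)$, constant near $z=0$ and near $z=1$, such that \eqref{ODE} with $W=v_1-c$ has a nonzero solution for some $c$ with $\Ima c>0$.
\end{proposition}

\begin{proof}
On an interval where $W$ is constant, $(\phi,\xi)=(\phi,\psi/W)$ solves
\begin{equation}\label{const}
\dz\phi=-b_1\xi,\qquad \dz\xi=-b_2\phi .
\end{equation}
Let $(\phi_-,\xi_-)$ and $(\phi_+,\xi_+)$ be the solutions of \eqref{const} equal to $(1,0)$ at $z=0$ and at $z=1$, respectively. Put $m_-=-\phi_-/\xi_-$ and $m_+=\phi_+/\xi_+$.

By \eqref{Gam} with $W=1$, any solution of \eqref{const} satisfies $\dz(p\,\dz(p^{-1/\gamma}\xi))=0$. So $\xi_+$ is a positive multiple of $p^{1/\gamma}\int_z^1p^{-1}dz'$. This function is positive on $[0,1)$ with negative derivative, whence $m_+>0$ there.

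We have $b_1(0)>0$, so $z_1=\inf\{z:b_1(z)<0\}$ lies in $(0,1)$. On $(0,z_1]$ we have $b_1\ge0$, and therefore $\phi_-\ge1$ and $\xi_-<0$. We can thus fix $z_*\in(z_1,1)$ such that
\[
b_1(z_*)<0,\qquad a_\pm:=m_\pm(z_*)>0 .
\]

For small $h>0$, consider the wind equal to $-a_-$ on $(0,z_*)$, to $0$ on $(z_*,z_*+h)$, and to $a_+$ on $(z_*+h,1)$. Let $c=\sqrt h\,c'$, with $c'$ in a compact subset of the upper half-plane. Take the solution of the differential equations in \eqref{ODE} with $(\phi,\psi)(0)=(1,0)$. Both $\phi$ and $\psi$ are continuous. In the middle layer $y=\phi/\xi$ therefore satisfies
\[
\dz y=-b_1+b_2y^2,\qquad y(z_*)=-\frac{c\,a_-}{a_-+c}.
\]
Hence $y=O(\sqrt h)$ there, and $y(z_*+h)=y(z_*)-b_1(z_*)h+o(h)$. The condition $\psi(1)=0$ is equivalent to the vanishing of the holomorphic function
\[
y(z_*+h)+\frac{c\,m_+(z_*+h)}{a_+-c}=h\Big[\Big(\frac1{a_-}+\frac1{a_+}\Big)c'^2-b_1(z_*)+o(1)\Big].
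\]
The limiting quadratic has a simple zero on the positive imaginary axis. By Rouch\'e's theorem, $c\mapsto\psi(1)$ has an isolated zero in the upper half-plane when $h$ is small.

Fix such an $h$ and mollify the wind. The coefficients of \eqref{ODE} converge in $L^1(0,1)$, locally uniformly for $\Ima c>0$. So $\psi(1)$ converges locally uniformly, and the zero persists by Hurwitz's theorem.
\end{proof}

\subsection{A necessary condition for solvability}
Fix a real $\chi\in C_c^\infty(\mathbb R^2)$ with $\|\chi\|_{L^2}=1$, supported in a small disc around $0$ and vanishing near $0$. For $x_*\in\mathbb T^2$, a unit vector $e$, $k\ge1$ and $\zeta\in\cH$, define
\begin{gather*}
\varphi_k(x)=k^{1/2}\chi\big(k^{1/2}(x-x_*)\big)\exp\big(ik\,e\cdot(x-x_*)\big),\\
\Lambda_k(U,\zeta)=\big((e\cdot\nh)^m\Theta,\ \varphi_k\zeta\big)_{L^2(\mathbb T^2;\cH)} .
\end{gather*}
The functions $\varphi_k$ have unit norm in $L^2(\mathbb T^2)$ and tend weakly to zero. So $\Lambda_k(U,\zeta)\to0$ for every $U\in\cX$. Solvability imposes a rate.

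\begin{proposition}\label{gain}
Let $U$ be a strong solution on $[0,T]$. Suppose that $\cA_e^*\zeta=\bar c\,\zeta$ for the column $U(0,x_*,\cdot)$, with $\Ima c>0$. Then $\sup_{k\ge1}k^{1/2}|\Lambda_k(U(0),\zeta)|<\infty$.
\end{proposition}

\begin{proof}
As a function of $(t,x)$ with values in $H^1(0,1)$, the solution belongs to $L^\infty_tH^{m-1}_x\cap L^2_tH^m_x$, and $\dt U\in L^2_tL^\infty_x$. The same is then true of the operator-valued functions $\cA_j(t,x)$. In particular,
\begin{equation}\label{hold}
\|\cA_j(t,x)-\cA_j(0,x_*)\|_{\cH\to\cH}\le C\big(t^{1/2}+|x-x_*|\big).
\end{equation}
By \eqref{c3}, $\sigma\dz\tau$ and $F^\flat$ belong to $L^2(0,T;X^2)$. Apply $(e\cdot\nh)^m$ to \eqref{first}. The commutator terms lie in $L^2_tL^2_x\cH$: if at most two derivatives fall on $\cA_j$ we place that factor in $L^\infty_x$, and otherwise we place the derivative of $\Theta$ in $L^\infty_x$. Thus $\Theta'=(e\cdot\nh)^m\Theta\in L^\infty_tL^2_x\cH$ satisfies
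\[
\dt\Theta'+\sum_j\partial_j(\cA_j\Theta')=F,\qquad F\in L^2\big(0,T;L^2(\mathbb T^2;(\cH^1)')\big).
\]
Here the diffusion term has been integrated by parts once in $z$, using \eqref{BC}.

Test this equation with $\Phi=\exp(-ik\bar ct)\varphi_k\zeta$. With $a=\Ima c$, its norm in $L^2(\mathbb T^2;\cH^1)$ is at most $C\exp(-kat)$. By the eigenvalue equation and \eqref{hold},
\[
\Big\|\dt\Phi+\sum_j\cA_j^*\partial_j\Phi\Big\|_{L^2(\mathbb T^2;\cH)}\le C\big(k^{1/2}+kt^{1/2}\big)\exp(-kat).
\]
Therefore
\[
|\Lambda_k(U(0),\zeta)|\le C\exp(-kaT)+C\int_0^T\big(k^{1/2}+kt^{1/2}+\|F(t)\|_{L^2_x(\cH^1)'}\big)\exp(-kat)\,dt,
\]
and the right side is at most $Ck^{-1/2}$.
\end{proof}

\section{Proof of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\eta=1$, and let $U^\epsilon$ be the solutions of Proposition \ref{apl}. The embedding $X^2\subset X^1$ is compact. So a subsequence converges in $C([0,T_0];X^1)$, and weakly in the spaces where it is bounded. By \eqref{c1}, $\nabla U^\epsilon$ converges uniformly, and hence so do $\omega$, $w$ and the $F_i$. The limit $U$ solves \eqref{P} and inherits the bounds of Proposition \ref{apl}. The equations then give $\dt U\in L^2(0,T_0;X^1)$.

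Let $U_2$ be any other strong solution, and let a prime denote the difference between a quantity for $U$ and the same quantity for $U_2$. By \eqref{P} and \eqref{S}, these differences solve \eqref{lin} with $\epsilon=0$. We keep the notation $J'$ of \eqref{lin}. The sources are
\begin{align*}
f_0&=\ell'\nh p-\rho\big(v'\cdot\nh v_2+w'\dz v_2+R\theta'\nh\ell_2-\sigma'Lv_2\big),\\
f_1&=J-J_2-J'+w'\dz s'-v'\cdot\nh s_2,\\
f_2&=J-J_2-J'+\gamma^{-1}(w'\dz\ell'-v'\cdot\nh\ell_2),\\
f_3&=G_2-G-G\tau'=O(\tau'^2).
\end{align*}
Both solutions are bounded in $C^1(\overline\cO)$, $w'$ is bounded, and $E\simeq\|U-U_2\|^2$. Put
\[
Z=E^{1/2}+\|\nabla v'\|+\|\dz\tau'\|,\qquad q=1+\qd+|v_2|_3+|\dz\tau_2|_2\in L^2(0,T_0).
\]
Since $\|(Lv_2,\dz^2\tau_2)\|_\infty\le Cq$, we have
\[
\|f_0+\rho w'\dz v_2\|+\|(f_1,f_2)\|\le C(qE^{1/2}+Z),\qquad \|f_3\|^2+\Big|\int pw'f_3\Big|\le CE .
\]
It remains to estimate $\int\rho w'\dz v_2\cdot v'$. By \eqref{w}, $w'$ is the second component of $\cR_p(p\,\dz v\cdot\nh\ell',0)$, up to a term bounded in $L^2$ by $CZ$. By \eqref{c2}, $\nh p$, $\nh\dz v$ and $\nh\dz v_2$ are bounded. So we can write $w'=\dvh w_1+w_0$ with $\|w_1\|\le CE^{1/2}$ and $\|w_0\|\le CZ$, and one integration by parts bounds the integral by $CE^{1/2}Z$.

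Proposition \ref{key} and Young's inequality now give $dE/dt\le Cq^2E$. Uniqueness and the Lipschitz estimate follow from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For (ii), apply Proposition \ref{wind} to a column that contains a point with $N^2<0$, and direct the wind along $e=(1,0)$. Problem \eqref{ODE} is invariant under $(v,c,\psi)\mapsto(rv,rc,r\psi)$ for $r>0$. For $r<0$ we also replace $e$ by $-e$.

We turn to (i). The argument is the same in both topologies. An isolated eigenvalue persists under small perturbations of the operator. By Proposition \ref{spec}, $\cU$ is therefore open, and in its definition we may restrict $(x_*,e)$ to a countable dense set.

Fix such a pair and an integer $n\ge1$. Let $\mathcal F_n$ be the set of $U_0$ for which there are $c$ and a unit vector $\zeta$ such that, for the column at $x_*$,
\[
\cA_e^*\zeta=\bar c\,\zeta,\qquad \Ima c\ge1/n,\qquad \sup_{k\ge1}k^{1/2}|\Lambda_k(U_0,\zeta)|\le n .
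\]
By Proposition \ref{gain}, these countably many sets cover all data in $\cU$ that have a strong solution. Along a convergent sequence in $\mathcal F_n$, the numbers $c$ are bounded, and the vectors $\zeta$ are bounded in $\cH^1$ and hence precompact in $\cH$. So $\mathcal F_n$ is closed.

To see that its interior is empty, let $U_0\in\mathcal F_n$. Its column at $x_*$ has finitely many eigenvalues with $\Ima c\ge1/n$, with vectors $\zeta_1,\dots,\zeta_l$. Choose a real $\zeta_0\in C_c^\infty(0,1)\times\mathbb R$ that is orthogonal to none of them. For $r>0$ put
\[
U_{0,k}=U_0+\big(0,\ rk^{-m}(\operatorname{Re}\varphi_k)\,\zeta_0\big)\in\cX .
\]
Then $\|U_{0,k}-U_0\|_{H^m}\le Cr$, uniformly in $k$. The column at $x_*$ is unchanged, since $\chi(0)=0$. Moreover, for every $j$,
\[
\Lambda_k(U_{0,k},\zeta_j)\longrightarrow\tfrac12\,r\,i^m(\zeta_0,\zeta_j)_\cH\ne0\qquad\text{as }k\to\infty .
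\]
Thus $U_{0,k}\notin\mathcal F_n$ for large $k$. As $r$ is arbitrary, $\mathcal F_n$ is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $v_\infty=\int\rho_0v_0/\int\rho_0$. By the inverse function theorem for $\cI^\flat$, there is a constant state $U_\infty=(v_\infty,\tau_\infty,\pi_\infty)$ with $\cI(U_\infty)=\cI(U_0)$ and
\[
|(\tau_\infty-\tau_*,\pi_\infty-\pi_*)|\le C\big(|(\tau_0-\tau_*,\pi_0-\pi_*)|_2+\eta^2\|v_0\|^2\big).
\]
A Galilean transformation makes $v_\infty=0$. Replace $U_*$ by $U_\infty$. In case (ii), also subtract from $V_0$ its mean with respect to the new $\rho_*$. The hypotheses are preserved, with a different $B$ in case (ii), and $U_*$ and $V_0$ stay in fixed bounded sets. We may thus assume that $\cI(U_0)=\cI(U_*)$ and $\int\rho_*V_0=0$.

In case (i) take $V=0$. Then $n_1$ is small, and $n_1=0$ only for the steady solution. In case (ii) take $V$ from Proposition \ref{ref}. Then $n_1$ is bounded independently of $\eta$. In both cases Proposition \ref{apg} applies. Letting $\epsilon\to0$ as before, we obtain a strong solution on every interval $[0,T]$, with $\dz s\ge\alpha G_*/2$ and $\qn(t)\le n_1e^{-c_2t}$. By the uniqueness argument above, these solutions agree. Finally, $|U-U_*|_2\le C\qn$.
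\end{proof}

In case (ii), and in the moving frame, the proof also gives
\[
\|v-V\|_{m,0}+\eta^{-1}\|(\hat\tau,\hat\pi)\|_{m,0}\le C\eta\,e^{-c_2t}.
\]
So \eqref{V} is the low Mach number limit of these solutions, uniformly in time.

\section{Appendix A: proof of the calculus inequalities}

Expand $f$ in a Fourier series in $x$, with coefficients $f_n(z)$, $n\in\mathbb Z^2$. We have $\|f_n\|_{L^\infty}^2\le C\|f_n\|_{L^2}\|f_n\|_{H^1}$ and $\sum(1+|n|)^{-3}<\infty$. H\"older's inequality therefore gives
\[
\|f\|_{L^\infty_xL^2_z}\le C\|f\|_{2,0},\qquad \|f\|_\infty^2\le C\|f\|_{2,0}\|f\|_{2,1},\qquad \|\nh f\|_\infty^2\le C\|f\|_{3,0}\|f\|_{2,1},
\]
and \eqref{c1} follows. For $j=0,1$ and $\vartheta=(2j+1)/4$ we have $\|\dz^jf_n\|_{L^\infty}\le C\|f_n\|_{L^2}^{1-\vartheta}\|f_n\|_{H^2}^\vartheta$. In the same way,
\[
\|\nh^i\dz^jf\|_\infty\le C\Big(\sum_n(1+|n|)^{2(i+j)-7}\Big)^{1/2}\|f\|_{4,0}^{1-\vartheta}\|f\|_{2,2}^{\vartheta},
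\]
and the sum converges for $i+j\le2$. Together with $\|f\|_{m-1,1}^2\le C\|f\|_{m,0}\|f\|_{m-2,2}$, this proves \eqref{c2}.

Multiplication is bounded from $H^1(0,1)\times H^j(0,1)$ to $H^j(0,1)$ for $j=0,1$. The usual convolution proof that $H^k(\mathbb T^2)$ is an algebra then gives the first bound in \eqref{c3}, and the other two follow by the Leibniz rule. Inequalities \eqref{c4} and \eqref{c5}, and the composition estimate, are Moser's inequalities on $\mathbb T^2$ \cite[Chapter 13]{Tay}, applied for each $z$ and integrated. For the bracket with $\beta\ne0$, note that each of its terms is a product of derivatives of $\nh f$ and $\nh h$ of total order at most $m-2$.

\begin{proof}[Proof of Proposition \ref{gard}]
For $|\beta|\le m-2$, write
\[
\db\nabla(af)=a\,\db\nabla f+[\db,a]\nabla f+\db(f\nabla a).
\]
By \eqref{c3}, the last term and $\db(af)$ are bounded in $L^2$ by $C|a|_2|f|_0$. The commutator vanishes for $\beta=0$. Otherwise, the Sobolev inequalities on $\mathbb T^2$ and interpolation give
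\[
\|[\db,a]\nabla f\|\le C\|a\|_{m-2,1}\|\nabla f\|_{m-5/2,0}\le\iota|f|_1+C(\iota,B)\|\nabla f\|
\]
for every $\iota>0$. Hence
\[
\langle af,f\rangle\ge B^{-1}\big(|\nabla f|_0^2+\Lambda\|\nabla f\|^2\big)-C\big(\iota|f|_1+C(\iota,B)\|\nabla f\|\big)|f|_1-C(1+\Lambda)|a|_2|f|_0|f|_1 .
\]
Choose $\iota$ small and then $\Lambda$ large, both depending only on $B$.
\end{proof}

\section{Appendix B: existence for the auxiliary systems}

\begin{proof}[Proof of Proposition \ref{loc}]
Let $\sigma_0$ be the initial value of $\sigma$, and for $r\in[0,1]$ let $a=1-r+r\sigma_0$. Consider
\[
\mathcal P_aU=\big(\dt v-aLv,\ \ \dt\tau-\nu a\dz^2\tau-\epsilon\Delta_h\tau,\ \ \dt\pi-\epsilon\Delta_h\pi\big).
\]
Test the first two components with $-Lv$ and $-\dz^2\tau$ in the scalar product of Proposition \ref{gard}, and with $v$ and $\tau$ in $X^0$. By Gronwall's inequality, this bounds $Lv$ and $\dz^2\tau$ in $L^2(0,T;X^1)$. The estimate for $\dt-\epsilon\Delta_h$ bounds the remaining derivatives. So for $T\le1$,
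\[
\|U\|_{\mathcal Y_T}\le C_\epsilon\big(|U(0)|_2+\|\mathcal P_aU\|_{L^2(0,T;X^1)}\big),
\]
uniformly in $r$. For $r=0$ the linear problem is solved by Fourier and cosine series. By the method of continuity it is solvable for $r=1$.

Write \eqref{Pe} as
\[
\mathcal P_{\sigma_0}U=\big(F_1,\ F_2-\epsilon|\nh\tau|^2,\ F_3\big)+(\sigma-\sigma_0)\big(Lv,\ \nu\dz^2\tau,\ 0\big).
\]
By \eqref{w} and \eqref{c3}, the first term on the right is Lipschitz from bounded subsets of $\cX$ to $X^1$. The map $U\mapsto\sigma$ is Lipschitz on these sets for the norm of $X^1$. Two elements of $\mathcal Y_T$ with the same initial value satisfy $\sup_t|U_1-U_2|_1\le T^{1/2}\|U_1-U_2\|_{\mathcal Y_T}$. On the set $\{U(0)=U_0,\ \|U\|_{\mathcal Y_T}\le C_\epsilon|U_0|_2+1\}$, the right side therefore has norm and Lipschitz constant $O(T^{1/2})$ as a map into $L^2(0,T;X^1)$. The contraction principle applies for small $T$.
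\end{proof}

\begin{proof}[Proof of Proposition \ref{ref}]
Since $\sigma_*$ depends only on $z$, the pressure is $\Pi=(-\Delta_h)^{-1}\dvh\dvh(V\otimes V)$. The preceding argument gives local existence in $X^2$, for every value of $m$. It remains to prove a priori bounds.

The mean $\int\rho_*V=0$ is conserved. The energy identity and Poincar\'e's inequality thus show that $\|V\|$ decays exponentially. The vorticity $\Omega=\partial_1V_2-\partial_2V_1$ solves $\dt\Omega+V\cdot\nh\Omega=\mu\sigma_*\Delta\Omega$, and the horizontal mean of $V$ solves $\dt f=\mu\sigma_*\dz^2f$, both with Neumann conditions. By the maximum principle and the Biot--Savart law on $\mathbb T^2$, $\|V\|_\infty\le C$. For every $k$, \eqref{c4} and interpolation now give
\[
\ddt\|\sqrt{\rho_*}\,V\|_{k,0}^2+2\mu\|\nabla V\|_{k,0}^2\le C\|V\|_{k,0}\|\nabla V\|_{k,0}\le\mu\|\nabla V\|_{k,0}^2+C\|V\|^2 .
\]
Hence $e^{c_0t}|V|_1\in L^2(0,\infty)$ for small $c_0$. Put $y=\langle\nabla V,\nabla V\rangle\simeq|V|_2^2$ and test \eqref{V} with $-\Delta V$. Proposition \ref{gard}, the bound $|V\cdot\nh V|_1\le C|V|_1|V|_2$ and interpolation give
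\[
\ddt y+c|V|_3^2\le C|V|_1^2(1+y).
\]
After decreasing $c_0$, it follows that $e^{c_0t}|V|_2$ is bounded and that $e^{c_0t}(|V|_3+|\dt V|_1)\in L^2(0,\infty)$. Using this with $2m+4$ in place of $m$, together with the formula for $\Pi$, gives all the stated bounds.
\end{proof}

\end{document}
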